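\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\cA{\mathcal A}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\ran{\operatorname{ran}}

\begin{document}
\title[]{Multiplicative maps on $B(H)$ and on its general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H,K$ be separable complex Hilbert spaces, $H$ being infinite
dimensional. We determine all group homomorphisms $GL(H)\to GL(K)$ and
all multiplicative maps $B(H)\to B(K)$, assuming neither continuity nor
preservation of adjoints. Up to similarity they are finite direct sums
of multiples of Schur--Weyl tensor representations, together with a zero
summand in the second case. This solves a problem of Moln\'ar and
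answers, for $B(H)$, a question of Hochwald on multiplicative spectrum
preservers. We also prove that every multiplicative map from a properly
infinite von Neumann algebra into the operators on a Banach space of
nontrivial type is a continuous polynomial.
\end{abstract}
\maketitle

The multiplication of an operator algebra carries a great deal of
information about the rest of its structure. A classical instance is
Martindale's theorem \cite{Mar}, by which every multiplicative bijection
of the algebra of all operators on a Hilbert space of dimension at least
two is additive. The automorphisms of the group of invertible operators
on an infinite dimensional Hilbert space are known as well
\cite[Theorem 3.1]{MolSem}.

Without surjectivity the situation is different, since the tensor powers
$A\mapsto A\ot\cdots\ot A$ are multiplicative. The results in this
direction have therefore been obtained under additional hypotheses.
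Hochwald \cite{Hoc} found the multiplicative spectrum preservers of
matrix algebras and asked about operator algebras. Moln\'ar
\cite{MolLAA} described the continuous multiplicative maps which
preserve the rank or the corank, and the continuous $*$-preserving ones
which do not increase the spectrum. Marcoux, Radjavi and Sourour
\cite{MRS} treated multiplicative maps which are close to an
automorphism. In \cite{MolEnd} Moln\'ar determined the $*$-preserving
multiplicative selfmaps of the full operator algebra which are uniformly
continuous on commutative $C^*$-subalgebras. That paper ends with two
problems: to find the $*$-preserving multiplicative maps when no
continuity is assumed, and to pass to von Neumann algebras. We solve the
first problem completely, and we do so without the hypothesis on
adjoints. It is even enough that the map be defined on the invertible
operators. On the second problem we obtain a result for properly
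infinite algebras.

We use the following notation. Throughout, $H$ is a separable infinite
dimensional complex Hilbert space with a fixed orthonormal basis
$(e_n)$. For a Banach space $Y$, the algebra of bounded operators on $Y$
is denoted by $B(Y)$ and its group of invertible elements by $GL(Y)$. We
write $G=GL(H)$, and $U$ stands for the unitary group of $H$. If $L$ is a
closed subspace of $H$, then $G(L)$ is the group of those $g\in G$ which
have the form $h\oplus I$ on $L\oplus L^\perp$, and $U(L)=U\cap G(L)$.
For $A\in B(H)$, the compression of $A$ to $L$ is denoted by $A_L$, and
$\bar A$ is the operator obtained by conjugating the matrix entries of
$A$. A map $\phi$ is multiplicative if $\phi(AB)=\phi(A)\phi(B)$ for all
$A,B$; nothing else is implied by this word. A polynomial between Banach
spaces is a finite sum of maps $x\mapsto p_j(x,\ldots,x)$, where $p_j$ is
bounded and $j$-linear over the reals $(j\geq 0)$. Polynomials are norm
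continuous, and two of them which agree on a nonempty open set are
equal.

For a partition $\lambda$ of the integer $|\lambda|\geq 0$, let
$S_\lambda(H)$ be the range of a Young symmetrizer of shape $\lambda$ in
the Hilbert space $H^{\ot|\lambda|}$, and let $S_\lambda(A)$ be the
restriction of $A^{\ot|\lambda|}$ to $S_\lambda(H)$. For the empty
partition, $S_\lambda(A)$ is the number $1$. Given a quadruple
$\alpha=(\lambda,\mu,\nu,\tau)$ of partitions, put
$|\alpha|=|\lambda|+|\mu|+|\nu|+|\tau|$ and
\[
\Phi_\alpha(A,B)=S_\lambda(A)\ot S_\mu(\bar A)\ot S_\nu(B)\ot
S_\tau(\bar B)\qquad (A,B\in B(H)).
\]

We shall need three results on the group $U$. Ricard and Rosendal
\cite{RR} proved that every isometric action of the abstract group $U$
on a metric space has bounded orbits. Tsankov \cite{Tsa} proved that
every homomorphism from $U$, with the strong operator topology, into a
separable topological group is continuous. By the theorem of Kirillov
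and Olshanski \cite{Kir,Ols} (see also \cite{Nee}), the representations
$u\mapsto S_\lambda(u)\ot S_\mu(\bar u)$ are irreducible and pairwise
inequivalent, and every strongly continuous unitary representation of
$U$ is a direct sum of copies of them. As for the larger group $G$, its
continuous unitary representations on separable spaces are known to be
trivial (see \cite{Nee}). Series expansions of nonlinear completely
positive maps and polynomial $*$-representations of $C^*$-algebras were
studied in \cite{AC,Arv,HN,BN1,BN2}. These expansions rest on
positivity, which is not available in our setting.

\vskip .3cm
Our main result reads as follows.

\begin{theorem}
Let $K$ be a separable complex Hilbert space.

{\rm (i)} A map $\pi:GL(H)\to GL(K)$ is a group homomorphism if and only
if it is similar to a map of the form
\begin{equation}\label{E:group}
g\longmapsto \bigoplus_\alpha
\Phi_\alpha\bigl(g,(g^*)^{-1}\bigr)\ot I_{M_\alpha}.
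\end{equation}

{\rm (ii)} A map $\phi:B(H)\to B(K)$ is multiplicative if and only if it
is similar to a map of the form
\begin{equation}\label{E:semi}
A\longmapsto 0_M\oplus\bigoplus_{\lambda,\mu}
S_\lambda(A)\ot S_\mu(\bar A)\ot I_{M_{\lambda,\mu}}.
\end{equation}

Here $M,M_\alpha,M_{\lambda,\mu}$ are separable Hilbert spaces, only
finitely many of them are nonzero, and their dimensions are uniquely
determined. In particular, $\pi$ and $\phi$ are norm continuous.
\end{theorem}

The hypotheses on the dimensions cannot be omitted. If $H$ were finite
dimensional, we could apply a discontinuous automorphism of the complex
field to the matrix entries (cf.\ \cite{JL}). For nonseparable $K$,
counterexamples are the regular representation of the discrete group $G$
and the nonzero representations of the Calkin algebra.

The proof requires two lemmas. Recall that a Banach space $Y$ has
nontrivial type if there are $p>1$ and $T>0$ such that, for all
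$y_1,\ldots,y_N\in Y$, the average of $\|\sum_j\epsilon_jy_j\|$ over the
signs $\epsilon_j=\pm1$ is at most $T(\sum_j\|y_j\|^p)^{1/p}$. Hilbert
spaces have this property by the parallelogram law. If $Y$ has
nontrivial type, then so does $Y^*$ \cite[Chapter 13]{DJT}.

\begin{lemma}\label{L:poly}
Let $\cA$ be a unital Banach algebra containing bounded sequences
$(s_j)_{j\geq0}$, $(t_j)_{j\geq0}$ with $t_is_j=\delta_{ij}1$. Let $Y$ be
a Banach space of nontrivial type and let $\phi:\cA\to B(Y)$ be
multiplicative. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\phi$ is bounded on bounded sets;
\item[(b)] for every bounded sequence $(a_j)$ in $\cA$ there is an
$a\in\cA$ such that $t_jas_j=a_j$ for all $j$.
\end{itemize}
Then $\phi$ is a polynomial.
\end{lemma}

\begin{proof}
Condition (b) implies (a). Indeed, if $\phi$ is unbounded on a ball,
choose $a_j$ in that ball with
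$\|\phi(a_j)\|>j\|\phi(t_j)\|\,\|\phi(s_j)\|$. With $a$ as in (b) we have
$\phi(a_j)=\phi(t_j)\phi(a)\phi(s_j)$, which is impossible for
$j\geq\|\phi(a)\|$.

We show next that $\phi$ is norm continuous. Suppose that it is
discontinuous at $a$. Then there is a $\delta>0$ such that for every
positive integer $N$ we can find $b\in\cA$ with $\|b\|\leq1/N$ and unit
vectors $y\in Y$, $f\in Y^*$ for which the number
\[
\beta=f(\phi(a+b)y)-f(\phi(a)y)
\]
satisfies $|\beta|>\delta$. Let $c$ be a bound for the norms of all
$s_j,t_j$, and let $C$ be a bound for $\phi$ on the ball of radius
$c(\|a\|+2)$. For $S\subset\{1,\ldots,N\}$ put
$z_S=s_0a+\sum_{j\in S}s_jb$. This element lies in that ball, and for
$1\leq j\leq N$ we have
\[
(t_0+t_j)z_S=
\begin{cases}
a+b & \text{if } j\in S,\\
a & \text{if } j\notin S.
\end{cases}
\]
Let $f_j=f\circ\phi(t_0+t_j)$, so that $\|f_j\|\leq C$. Given signs
$\epsilon_1,\ldots,\epsilon_N$, let $S^{\pm}=\{j:\epsilon_j=\pm1\}$ and
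$y'=\phi(z_{S^+})y-\phi(z_{S^-})y$. Then $\|y'\|\leq2C$, and
$f_j(y')=\epsilon_j\beta$ by multiplicativity. Consequently,
\[
\Bigl\|\sum_{j=1}^N\epsilon_jf_j\Bigr\|\geq\frac{N\delta}{2C}
\]
for every choice of signs. Since $C$ and $\delta$ do not depend on $N$,
this contradicts the fact that $Y^*$ has nontrivial type.

As $\phi(1)$ is an idempotent and $\phi(a)=\phi(1)\phi(a)\phi(1)$, we may
replace $Y$ by the range of $\phi(1)$ and assume that $\phi(1)=I$. Put
$R(a)=\phi(1+s_0at_1)$. From $t_1s_0=0$ we get $R(a+b)=R(a)R(b)$. Since
$R$ is norm continuous and $R(0)=I$, the logarithm of $R$ is defined,
continuous and additive near $0$. It therefore extends to a bounded
real-linear map $Z:\cA\to B(Y)$, and $R(a)=\exp Z(a)$ for all $a$.

The element $d=1+s_0t_0$ has the inverse $1-\frac12s_0t_0$, and
\[
d(1+s_0at_1)d^{-1}=1+2s_0at_1.
\]
Hence $D=\phi(d)$ is invertible and $DR(ra)D^{-1}=R(2ra)$ for $r\in\R$.
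Differentiation at $r=0$ gives $DZ(a)D^{-1}=2Z(a)$. Thus
\[
2^k\|Z(a)^k\|\leq\|D\|\,\|D^{-1}\|\,\|Z(a)^k\|\qquad(k\geq1).
\]
Fix $k$ with $2^k>\|D\|\,\|D^{-1}\|$. Then $Z(a)^k=0$ for every $a$.
Finally, $a=t_0(1+s_0at_1)s_1$, and so
\[
\phi(a)=\phi(t_0)R(a)\phi(s_1)=
\sum_{j=0}^{k-1}\frac1{j!}\,\phi(t_0)Z(a)^j\phi(s_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:coset}
Let $F$ be a finite dimensional subspace of $H$ and let $g_1,g_2\in G$
satisfy
\begin{equation}\label{E:same}
(g_1)_F=(g_2)_F=a,\qquad (g_1^{-1})_F=(g_2^{-1})_F=b.
\end{equation}
If $I-ba$ is invertible on $F$, then $g_2=hg_1k$ for some
$h,k\in G(F^\perp)$.
\end{lemma}

\begin{proof}
Let $\iota:F\to H$ be the inclusion. With respect to $H=F\oplus F^\perp$
write
\[
g_i\iota=\begin{bmatrix}a\\ \gamma_i\end{bmatrix},\qquad
\iota^*g_i^{-1}=\begin{bmatrix}b&\beta_i\end{bmatrix}\qquad(i=1,2).
\]
Then $\beta_i\gamma_i=I-ba$ is invertible. So $\gamma_i$ is injective and
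$F^\perp$ is the topological direct sum of $\ran\gamma_i$ and
$\ker\beta_i$. Both kernels are separable infinite dimensional Hilbert
spaces. Hence there is an $h_0\in GL(F^\perp)$ with $h_0\gamma_1=\gamma_2$
which maps $\ker\beta_1$ onto $\ker\beta_2$. Checking on the two summands
we see that $\beta_2h_0=\beta_1$. For $h=I\oplus h_0$ this means that
\[
hg_1\iota=g_2\iota,\qquad \iota^*(hg_1)^{-1}=\iota^*g_2^{-1}.
\]
Therefore $k=(hg_1)^{-1}g_2$ satisfies $k\iota=\iota$ and
$\iota^*k=\iota^*$, that is, $k\in G(F^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem]
The maps \eqref{E:group} and \eqref{E:semi} are clearly multiplicative.
For the converse we may assume that $K\neq0$. We begin with (i). Let
\[
\cA=B(H)\oplus B(H),\qquad \tilde g=\bigl(g,(g^*)^{-1}\bigr)\in\cA
\quad(g\in G).
\]
The map $g\mapsto\tilde g$ is multiplicative. The main part of the proof
is the construction of a multiplicative map $\psi$ on $\cA$ with
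$\psi(\tilde g)=\pi(g)$. The method of passing from a group to a
semigroup through fixed vectors and finite dimensional compressions is
due, for unitary representations, to Olshanski \cite{Ols}. For later use
we carry out the construction for a homomorphism $\pi:G\to GL(Y)$, where
$Y$ is any nonzero separable reflexive Banach space.

We first look at $\pi$ on $U$. The formula
\[
\operatorname{dist}(u,v)=\log\max\{\|\pi(u^{-1}v)\|,\|\pi(v^{-1}u)\|\}
\]
defines a left invariant pseudometric on $U$. By the theorem of Ricard
and Rosendal it is bounded, so $\pi(U)$ is bounded. For the construction
of $\psi$ we give $Y$ the equivalent norm $\sup_{u\in U}\|\pi(u)y\|$.
Then $\pi(U)$ consists of isometries. The isometry group of $Y$ is a
separable topological group in the strong operator topology, and hence
$\pi|_U$ is strongly continuous by Tsankov's theorem.

Next we consider some triangular operators. Let $L$ be a closed subspace
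of infinite dimension and codimension. Identify $L^\perp$ with $L$ by a
unitary operator and put
\[
n(A)=\begin{bmatrix}I&A\\0&I\end{bmatrix}\in G\qquad(A\in B(L)).
\]
For unitary $V$ we have $n(V)=(V\oplus I)n(I)(V\oplus I)^{-1}$, and the
operators $n(I)$ belonging to different choices of $L$ and of the
identification are unitarily equivalent. So $\kappa=\|\pi(n(V))\|$ depends
only on $\pi$, and $\kappa\geq1$ because $n(V)^{-1}=n(-V)$. Moreover,
$V\mapsto\pi(n(V))$ is continuous from the norm topology to the strong
topology. A selfadjoint contraction $B$ equals $W+W^*$ for the unitary
$W=B/2+i(I-B^2/4)^{1/2}$. Thus every contraction $A$ is a sum of four
unitaries which depend norm continuously on $A$. Since
$n(A+B)=n(A)n(B)$, it follows that $A\mapsto\pi(n(A))$ is
norm-to-strong continuous on $B(L)$ and that
$\|\pi(n(A))\|\leq\kappa^{4(\|A\|+1)}$.

For every finite dimensional subspace $F$ of $H$ choose a subspace
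$F'\perp F$ of the same dimension and identify it unitarily with $F$. For
$a,b\in B(F)$ let $w_F(a,b)\in G(F\oplus F')$ act on $F\oplus F'$ as
\[
\begin{bmatrix}I&a\\0&I\end{bmatrix}
\begin{bmatrix}0&-I\\I&0\end{bmatrix}
\begin{bmatrix}I&b\\0&I\end{bmatrix}
=\begin{bmatrix}a&ab-I\\I&b\end{bmatrix}
=\begin{bmatrix}b&I-ba\\-I&a\end{bmatrix}^{-1}.
\]
For $w=w_F(a,b)$ we then have
\begin{equation}\label{E:dil}
w_F=a,\qquad (w^{-1})_F=b,\qquad \|w^{\pm1}\|\leq(1+\|a\|)(1+\|b\|),
\end{equation}
where the subscript denotes compression, as before. The middle factor of
$w$ is unitary. The outer ones are of the form $n(A)$ for any $L$ as
above with $F\subset L$ and $F'\subset L^\perp$. Consequently,
$(a,b)\mapsto\pi(w_F(a,b))$ is strongly continuous, and
\begin{equation}\label{E:bound}
\|\pi(w_F(a,b))\|\leq\kappa^{4(\|a\|+\|b\|+2)}
\end{equation}
for every $F$.

We now claim that \emph{if $L$ is an infinite dimensional closed subspace
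of $H$ and $y\in Y$ is fixed by $\pi(U(L))$, then $y$ is fixed by
$\pi(G(L))$.} Here we set an uncountable family of operators against the
separability of $Y$. Arguments of this kind are used to exclude singular
summands in \cite{Pic,MolLAA,MolLoc}.

Let $\Sigma$ be the stabilizer of $y$ in $G(L)$. Fix $h\in GL(H)$, and let
$h^{(\infty)}$ be the direct sum of countably infinitely many copies of
$h$. Let $\mathcal D$ be the set of those elements of $G(L)$ whose
restriction to $L$ is unitarily equivalent to $h^{(\infty)}\oplus I_H$.
Any two of them are conjugate under $U(L)$. Hence the number
$\delta=\|\pi(d)y-y\|$ is the same for all $d\in\mathcal D$. Identify $L$
with $\bigoplus_{q\in\Q}H$. For $t\in\R$ let $d_t\in G(L)$ act as $h$ on
the summands with $q<t$ and as the identity on the others. If $s<t$, then
$d_s^{-1}d_t\in\mathcal D$. There are a constant $C$ and an uncountable
set $E\subset\R$ such that $\|\pi(d_s)^{-1}\|\leq C$ for $s\in E$. For
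$s<t$ in $E$ we obtain
\[
\delta=\|\pi(d_s^{-1}d_t)y-y\|\leq C\|\pi(d_t)y-\pi(d_s)y\|.
\]
As $Y$ is separable, this forces $\delta=0$. Thus
$\mathcal D\subset\Sigma$. The identity
\[
h\oplus I\oplus I=
(h\oplus h^{(\infty)}\oplus I)(I\oplus h^{(\infty)}\oplus I)^{-1}
\]
shows that $\Sigma$ contains every element of $G(L)$ whose restriction to
$L$ is unitarily equivalent to $h\oplus I_H$ for some $h\in GL(H)$. By
the spectral theorem, a positive invertible operator on $L$ has a
reducing subspace of infinite dimension and codimension. So it is a
product of two operators of the kind just described. Since
$U(L)\subset\Sigma$, the polar decomposition gives $\Sigma=G(L)$, as
claimed.

For finite dimensional $F$, let $Y_F$ be the space of vectors fixed by
$\pi(G(F^\perp))$. These spaces increase with $F$, and their union is
dense in $Y$. To see this, let $y\in Y$ and $\epsilon>0$. By the strong
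continuity of $\pi|_U$ there is an $F$ such that
$\|\pi(u)y-y\|\leq\epsilon$ for all $u\in U(F^\perp)$. The closed convex
hull of $\pi(U(F^\perp))y$ is weakly compact, so the Ryll-Nardzewski
theorem provides a point of it which is fixed by the group of isometries
$\pi(U(F^\perp))$. This point is within $\epsilon$ of $y$, and it belongs
to $Y_F$ by the claim. All this applies equally to the homomorphism
$g\mapsto\pi(g^{-1})^*$ into $GL(Y^*)$, because $Y^*$ is separable and
reflexive. Denote the corresponding subspaces of $Y^*$ by $Y'_F$. Their
union is dense in $Y^*$, and for $y\in Y_F$, $f\in Y'_F$ we have
\begin{equation}\label{E:biinv}
f(\pi(hgk)y)=f(\pi(g)y)\qquad(g\in G,\ h,k\in G(F^\perp)).
\end{equation}

We assert that \emph{for $y\in Y_F$ and $f\in Y'_F$ the number
$f(\pi(g)y)$ depends only on the compressions of $g$ and $g^{-1}$ to
$F$.} Let $g_1,g_2$ satisfy \eqref{E:same}. Choose a subspace $F''$ of
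the same dimension as $F$ which is orthogonal to $F$, $g_iF$ and
$(g_i^{-1})^*F$ for $i=1,2$. Identify it unitarily with $F$, and let
$r_\theta\in U(F\oplus F'')$ be the rotation
\[
\begin{bmatrix}(\cos\theta)I&-(\sin\theta)I\\
(\sin\theta)I&(\cos\theta)I\end{bmatrix}.
\]
For $\xi\in F$ we have $r_\theta^{-1}\xi\in(\cos\theta)\xi+F''$. The
choice of $F''$ therefore gives
\[
(r_\theta g_i)_F=(\cos\theta)a,\qquad
\bigl((r_\theta g_i)^{-1}\bigr)_F=(\cos\theta)b\qquad(i=1,2).
\]
Since $F$ is finite dimensional, $I-(\cos^2\theta)ba$ is invertible for
all sufficiently small $\theta\neq0$. For such $\theta$,
Lemma~\ref{L:coset} and \eqref{E:biinv} yield
\[
f(\pi(r_\theta)\pi(g_1)y)=f(\pi(r_\theta)\pi(g_2)y).
\]
The assertion follows on letting $\theta\to0$.

We can now define $\psi$. Let $x=(A,B)\in\cA$. Call $g\in G$ an
$F$-dilation of $x$ if the compressions of $g$ and $(g^*)^{-1}$ to $F$ are
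$A_F$ and $B_F$, respectively. By \eqref{E:dil}, one such dilation is
$w_F(A_F,B_F^*)$. For $y\in Y_F$ and $f\in Y'_F$ consider the number
$f(\pi(g)y)$, where $g$ is an $F$-dilation of $x$. We have just seen that
it does not depend on $g$. It does not change when $F$ is enlarged,
because a dilation for the larger subspace is also a dilation for the
smaller one. So we obtain a bilinear form on
$\bigcup_FY_F\times\bigcup_FY'_F$, which is bounded by \eqref{E:bound}. By
density and reflexivity there is a unique $\psi(x)\in B(Y)$ with
\begin{equation}\label{E:psi}
f(\psi(x)y)=f\bigl(\pi(w_F(A_F,B_F^*))y\bigr)
\qquad(y\in Y_F,\ f\in Y'_F)
\end{equation}
for all $F$, and $\|\psi(x)\|\leq\kappa^{8(\|x\|+1)}$. Since $g$ is an
$F$-dilation of $\tilde g$ for every $F$, we have $\psi(\tilde g)=\pi(g)$.

In what follows, weak convergence of operators refers to the weak
operator topology, taken coordinatewise in $\cA$. The right hand side of
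\eqref{E:psi} is a continuous function of $(A_F,B_F)$, and $\psi$ is
bounded on bounded sets. Hence $\psi(x_n)\to\psi(x)$ weakly whenever
$(x_n)$ is a bounded sequence converging weakly to $x$. Let $F_n$ be the
span of $e_1,\ldots,e_n$, and put $g_n=w_{F_n}(A_{F_n},B_{F_n}^*)$. By
\eqref{E:dil}, the sequence $(\tilde g_n)$ is bounded and
\begin{equation}\label{E:dense}
\tilde g_n\longrightarrow x\quad\text{weakly}.
\end{equation}
Passing to the limit in
$\psi(\tilde g\tilde g_n)=\psi(\tilde g)\psi(\tilde g_n)$, we get
$\psi(\tilde gx)=\psi(\tilde g)\psi(x)$ for all $g\in G$, $x\in\cA$.
Approximating the first factor in the same way, we get
$\psi(x'x)=\psi(x')\psi(x)$ for all $x',x\in\cA$. Thus $\psi$ is a unital
multiplicative map which is bounded on bounded sets.

Let us return to the case $Y=K$, with its original norm. The algebra
$\cA$ contains a sequence of isometries $s_j$ with orthogonal ranges.
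Lemma~\ref{L:poly}, applied with $t_j=s_j^*$, shows that $\psi$ is a
polynomial. The compact groups $\Gamma_n=U(F_n)\times U(F_n)\subset\cA$
increase with $n$. Using their normalized Haar measures and a limit along
a free ultrafilter, define
\[
(\xi\,|\,\eta)=\lim_n\int_{\Gamma_n}\la\psi(x)\xi,\psi(x)\eta\ra\,dx
\qquad(\xi,\eta\in K).
\]
As $\psi$ is bounded on the group $U\times U$, this inner product is
equivalent to the original one. It is invariant under every
$\psi(\Gamma_n)$. After a similarity we may therefore assume that
$\psi(x)$ is unitary for all $x\in\bigcup_n\Gamma_n$.

Every contraction on $F_n$ is the compression of a unitary operator on
$F_{2n}$. So every element of the closed unit ball of $\cA$ is the weak
limit of a sequence from $\bigcup_n\Gamma_n$. It follows that $\psi$
sends this ball into the contractions. In particular, $\psi|_{U\times U}$
is a unitary representation. It is weakly continuous, hence strongly
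continuous. Decompose $u\mapsto\psi(u,I)$ by the Kirillov--Olshanski
theorem. By Schur's lemma, the commuting representation
$v\mapsto\psi(I,v)$ acts on the multiplicity spaces, and there we apply
the same theorem again. After a unitary equivalence we arrive at
\begin{equation}\label{E:sum}
\psi(x)=\bigoplus_\alpha\Phi_\alpha(x)\ot I_{M_\alpha}
\end{equation}
for $x\in U\times U$, where for the moment the sum may be infinite.

The right hand side of \eqref{E:sum} defines a contraction for every $x$
in the closed unit ball of $\cA$. It is weakly continuous on this ball,
as one checks on elementary tensors. Hence \eqref{E:sum} holds on the
whole ball. For $0\leq t\leq1$, the operator $\psi(tI,tI)$ thus acts as
the scalar $t^{|\alpha|}$ on the summand with index $\alpha$. Since $\psi$
is a polynomial, the numbers $|\alpha|$ with $M_\alpha\neq0$ are bounded,
that is, the sum is finite. Now both sides of \eqref{E:sum} are
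polynomials, so they agree on all of $\cA$. Putting $x=\tilde g$ we
obtain \eqref{E:group}.

To prove uniqueness, suppose that two maps of the form \eqref{E:group}
are similar. By \eqref{E:dense}, the same operator implements a
similarity between their extensions \eqref{E:sum} to $\cA$, and hence
between the restrictions of these to $U\times U$. Similar unitary
representations are unitarily equivalent, and the representations
$\Phi_\alpha|_{U\times U}$ are irreducible and pairwise inequivalent. So
the multiplicities coincide. This proves (i).

Finally, let $\phi:B(H)\to B(K)$ be multiplicative. If $s_j$ are
isometries of $H$ with orthogonal ranges and $t_j=s_j^*$, then condition
(b) of Lemma~\ref{L:poly} holds with the strongly convergent sum
$a=\sum_js_ja_js_j^*$. Hence $\phi$ is a polynomial. The kernel of the
idempotent $\phi(I)$ gives the zero summand in \eqref{E:semi}, so we may
assume that $\phi(I)=I$. By (i), we may also assume that $\phi|_G$ is of
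the form \eqref{E:group}.

Let $P$ be the projection onto the closed span of $e_2,e_4,\ldots$, and
put $p_t=tP+(I-P)$ for $0<t\leq1$. For every partition $\lambda$, the
space $S_\lambda(H)$ contains nonzero vectors both from
$(PH)^{\ot|\lambda|}$ and from $((I-P)H)^{\ot|\lambda|}$. It follows
that for $\alpha=(\lambda,\mu,\nu,\tau)$
\begin{equation}\label{E:eigen}
t^{-|\nu|-|\tau|}\ \text{ is an eigenvalue of }\
\Phi_\alpha(p_t,p_t^{-1}).
\end{equation}
Since $\phi(p_t)$ stays bounded as $t\to0$, we have $|\nu|=|\tau|=0$
whenever $M_\alpha\neq0$. Thus $\phi$ agrees with a map of the form
\eqref{E:semi} on the open set $G$. Both maps being polynomials, they are
equal. The uniqueness of the dimensions follows from (i), and the theorem
is proved.
\end{proof}

The Hilbert space structure of $K$ was needed only to identify the
polynomials. The remaining arguments are more general. In particular,
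they show that in the second problem of \cite{MolEnd} continuity is
automatic as soon as the von Neumann algebra is properly infinite. Note
that the first statement below involves no separability assumption.

\begin{proposition}
Let $Y$ be a Banach space of nontrivial type.

{\rm (i)} Let $\cA$ be a properly infinite von Neumann algebra, or the
algebra $B(X)$ of a Banach space $X$ which is isomorphic to $c_0(X)$ or to
$\ell_p(X)$ for some $1\leq p\leq\infty$. Then every multiplicative map
$\cA\to B(Y)$ is a polynomial.

{\rm (ii)} If $Y$ is also separable and reflexive, then every group
homomorphism $GL(H)\to GL(Y)$ is of the form
$g\mapsto\psi(g,(g^*)^{-1})$, where $\psi:B(H)\oplus B(H)\to B(Y)$ is a
multiplicative polynomial.
\end{proposition}

\begin{proof}
For (i) we verify condition (b) of Lemma~\ref{L:poly}. A properly
infinite von Neumann algebra contains a sequence of isometries $s_j$ with
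orthogonal ranges, and we take $t_j=s_j^*$ and $a=\sum_js_ja_js_j^*$. In
the case of $B(X)$, let $s_j,t_j$ be the coordinate embeddings and
projections of $c_0(X)$ or $\ell_p(X)$, and let $a$ be the diagonal
operator with entries $a_j$, all transported to $X$ by a fixed
isomorphism.

As for (ii), in the proof of the theorem we constructed, for every
separable reflexive $Y$, a multiplicative map $\psi$ which is bounded on
bounded sets and satisfies $\psi(\tilde g)=\pi(g)$. It is a polynomial by
Lemma~\ref{L:poly}.
\end{proof}

Some condition on the geometry of $Y$ is necessary, even when $Y$ is
separable. Let $Y$ be the Lipschitz-free space over $H$ \cite{GK}, which
is the closed span of the point evaluations $\delta_\xi$ $(\xi\in H)$ on
the Lipschitz functions vanishing at $0$. The formula
$\phi(A)\delta_\xi=\delta_{A\xi}$ defines a multiplicative map
$B(H)\to B(Y)$. For $\xi\neq0$ the vectors $\phi(tI)\delta_\xi$ $(t>0)$
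are linearly independent. Hence $\phi$ is not a polynomial, and its
restriction to $G$ is not of the form described in (ii).

We close with Hochwald's question. For continuous $*$-preserving maps on
$B(H)$ it was answered in \cite[Theorem 4]{MolLAA}. Our theorem removes
both hypotheses. As usual, $\sigma$ denotes the spectrum.

\begin{corollary}
Let $K\neq0$ be a separable complex Hilbert space. Let $\phi$ be a
multiplicative map from $B(H)$ or from $GL(H)$ into $B(K)$ such that
$\sigma(\phi(A))\subset\sigma(A)$ for every $A$ in its domain. Then there
are a Hilbert space $M$ and a bounded invertible operator
$T:H\ot M\to K$ such that
\[
\phi(A)=T(A\ot I_M)T^{-1}
\]
for every such $A$.
\end{corollary}

\begin{proof}
The idempotent $\phi(I)$ has spectrum $\{1\}$, so $\phi(I)=I$. If the
domain is $B(H)$, then $\phi$ is similar to a map \eqref{E:semi} without
zero summand. If the domain is $GL(H)$, then $\phi$ is similar to a map
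\eqref{E:group}. In this case \eqref{E:eigen} with $t=1/2$ gives
$2^{|\nu|+|\tau|}\in\{1/2,1\}$ whenever $M_\alpha\neq0$, so that
$|\nu|=|\tau|=0$ and we arrive at the same form. In both cases the
spectrum of $\phi(2iI)$ contains the numbers
$(2i)^{|\lambda|}(-2i)^{|\mu|}$ with $M_{\lambda,\mu}\neq0$. Each of them
must be equal to $2i$, which happens only if $|\lambda|=1$ and
$|\mu|=0$.
\end{proof}

\end{document}
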